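\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\size}{\mathit{size}}
\newcommand{\Time}{\mathit{time}}

\tikzset{
wv/.style={circle,draw,inner sep=2.3pt,fill=white},
rv/.style={rectangle,draw,inner sep=3pt,fill=red!80},
bv/.style={circle,draw,inner sep=2.3pt,fill=blue!80}
}

\title{A short proof of the lower bounds for\\
propagation-based arc consistency testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berkholz and Verbitsky showed that testing arc consistency of colored graphs
$G$ and $H$ by constraint propagation takes time $\Omega(e(G)e(H))$ in terms of
the numbers of edges, and time $\Omega(n^3)$ in terms of the total number $n$
of vertices. Their proof analyzes optimal play in the existential 2-pebble game
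on instances where the game lasts quadratically many rounds.

We give a direct proof in the same cost model. Instead of bounding the length of
a game, we point to deletions that no algorithm can avoid. The proof consists of
a short lemma and two examples, and it improves both constants. The
constant $\frac4{27}$ that we obtain in the cubic bound is best possible for the
underlying measure of proof size.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem can be viewed as the question whether one
finite structure maps homomorphically to another \cite{FV}. Here the two
structures are vertex-colored graphs $G$ and $H$, with $v(\cdot)$ vertices and
$e(\cdot)$ edges. The arc consistency test \cite{Mackworth} keeps, for each
\emph{variable} $x\in V(G)$, a \emph{domain} $D_x\subseteq V(H)$ of candidate
\emph{values}. The \emph{initial domain} of $x$ consists of all vertices of $H$
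that have the color of $x$. The domains then shrink by the following rule.
\begin{quote}
A value $a$ may be deleted from $D_x$ if $x$ has a neighbor $y$ in $G$ such that
$a$ has no neighbor in $D_y$.
\end{quote}
The pair $(G,H)$ is \emph{arc-inconsistent} if some domain can be emptied in this
way. An algorithm for recognizing such pairs is \emph{propagation-based} if it
works by applying the rule, in an order of its choice, and rejects exactly when
a domain becomes empty. The classical algorithms, such as AC-3 \cite{Mackworth}
and AC-4 \cite{MH}, are of this kind; see the survey \cite{Bessiere}.

Berkholz and Verbitsky \cite{BV} observed that time $O(v(G)e(H)+e(G)v(H))$
suffices, and they proved two matching lower bounds. Let $T_1(k,l)$ be the
worst-case time of a propagation-based algorithm on inputs with $e(G)=k$ and
$e(H)=l$, and let $T_2(n)$ be its worst-case time on inputs with $v(G)+v(H)=n$.
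Their main result \cite[Theorem~5.3]{BV} states that
\[
T_1(k,l)>\tfrac18\,(k-1)(l-4)
\qquad\text{and}\qquad
T_2(n)>\tfrac1{16}\,n^3
\]
for all $k,l$ and all sufficiently large $n$. Time is charged according to the
size of the proof of inconsistency that the algorithm produces; we recall this
convention in Sections \ref{sec:prelim} and~\ref{sec:time}.

The argument in \cite{BV} goes through the existential 2-pebble game, which
characterizes arc consistency \cite{KV}. It first describes Spoiler's optimal
strategies. This description is used to show that the game is quadratically long
on the \textsc{Domino} instances of \cite{DP,BRYZ} and on a new family, the
\textsc{Co-Wheels}. These digraphs are then encoded as colored graphs, the game
length is identified with the depth of a proof, and for the cubic bound the
degrees are raised by adding universal vertices. The depth bound was later
extended to $k$-consistency by Berkholz \cite{Depth}. The related problem of
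computing a shortest sequence of propagation steps that empties a domain is
studied in~\cite{BCCH}.

We show that none of these steps is needed for the time bounds. Suppose that we
choose a nonempty subset of every domain. Some chosen value has to be deleted,
and the first one to go must already lack a neighbor in one of the chosen sets.
If only one or two values have this defect, we have found an unavoidable
deletion. Applying this observation to two explicit examples gives
Theorem~\ref{thm:main}:
\[
T_1(k,l)>\tfrac12\,kl\quad(k\ge1,\ l\ge2),
\qquad
T_2(n)>\tfrac4{27}\,(n-10)^3\quad(n\ge11).
\]
These bounds imply the theorem of Berkholz and Verbitsky as stated. They also
settle a point about its second constant. The graphs used for the cubic bound in
the arXiv version of \cite{BV} have $N$ vertices each and are shown to require
proof size greater than $N^3/128$ \cite[Theorem~4.1, part~4]{BV}. With $n=2N$
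this yields the constant $\frac1{1024}$ rather than $\frac1{16}$. Our second
example shows that the stated constant is nevertheless correct.

The observation about the first deleted value is not new. It is the usual proof
that propagation never removes a value from an arc consistent family of
subdomains. Families that are consistent except at a few positions appear, in the
language of games, as Berkholz's \emph{critical strategies} \cite{Pebble,Depth},
and we borrow the word ``critical'' from there. In \cite{Depth} such strategies
are chained together to bound the number of rounds, whereas we use them one at a
time. That a shallow proof can be long was noted in \cite[Remark~4.2]{BV}. Our
contribution is a pair of examples on which these simple ideas already give the
tight time bounds.

Section \ref{sec:prelim} defines refutations and proves the lemma on critical
pairs. Section \ref{sec:examples} contains the two examples, and the time bounds
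are derived in Section~\ref{sec:time}.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite, undirected and loopless. Each vertex has exactly one color,
and adjacent vertices may have the same color. We write $N(a)$ for the
neighborhood of a vertex $a$ and $\deg a$ for its degree. Deleting the
\emph{pair} $(x,a)$ means deleting $a$ from $D_x$ by the rule above.

A \emph{refutation} of $(G,H)$ is a sequence of deletions that starts from the
initial domains and leaves some domain empty. Its \emph{size} is
\[
v(H)+\sum_{(x,a)\text{ deleted}}\deg a .
\]
For an arc-inconsistent pair, $\size(G,H)$ is the least size of a refutation.

This is the parameter $\size(G,H)$ of \cite[Section~4]{BV}, where it is defined
by a proof system inspired by \cite{AKV}. The axioms of that system are the
differently colored pairs. A pair $(x,a)$ follows from the premises
$\{y\}\times N(a)$ for any $y\in N(x)$, and a contradiction follows from the
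premises $\{y\}\times V(H)$ for any $y$. The size of a proof is the total number
of premises of its steps. Listing the equally colored pairs of a proof in order
of first occurrence gives a refutation. Conversely, a refutation becomes a proof
when the axioms and the final step are added and unused lines are dropped.
Neither translation increases the size.

A \emph{selection} $S$ assigns to each $x\in V(G)$ a nonempty subset $S_x$ of the
initial domain of $x$. A pair $(x,a)$ with $a\in S_x$ is \emph{critical} for $S$
if $x$ has a neighbor $y$ such that $a$ has no neighbor in $S_y$.

\begin{lemma}\label{lem:critical}
For every selection $S$, every refutation deletes a pair that is critical
for~$S$.
\end{lemma}

\begin{proof}
Some domain ends up empty, so some pair $(x,a)$ with $a\in S_x$ is deleted.
Consider the first such deletion. At that moment $a$ has no neighbor in $D_y$ for
some $y\in N(x)$, while $S_y\subseteq D_y$ still holds. Hence $(x,a)$ is
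critical.
\end{proof}

\section{Two examples of costly constraint propagation}
\label{sec:examples}

\subsection{A path and a star}

Let $k\ge1$, $l\ge2$, and $t=\lfloor(k-1)/2\rfloor$. Let $G$ be the path
$x_0x_1\ldots x_k$ in which $x_0$ and $x_{2t+1}$ are red and all other vertices
are white. Let $H$ be the star with a white center $c$, one red leaf $r$, and
$l-1$ white leaves; see Fig.~\ref{fig:star}. Thus $e(G)=k$ and $e(H)=l$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\node at (-1,0) {$G$};
\foreach \j in {0,5} \node[rv,label=below:{$x_{\j}$}] (x\j) at (\j,0) {};
\foreach \j in {1,2,3,4,6} \node[wv,label=below:{$x_{\j}$}] (x\j) at (\j,0) {};
\draw (x0)--(x1)--(x2)--(x3)--(x4)--(x5)--(x6);
\node at (8.3,0) {$H$};
\node[rv,label=below:{$r$}] (r) at (9.3,0) {};
\node[wv,label=below:{$c$}] (c) at (10.4,0) {};
\draw (r)--(c);
\foreach \j in {0,1,2,3} {
  \node[wv] (b\j) at (11.6,{0.5*\j-0.75}) {};
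  \draw (c)--(b\j);
}
\end{tikzpicture}
\caption{The first example for $k=6$ and $l=5$. Squares are red.}
\label{fig:star}
\end{figure}

\begin{lemma}\label{lem:star}
This pair is arc-inconsistent, and $\size(G,H)>\frac12\,kl$.
\end{lemma}

\begin{proof}
For $j=1,\ldots,2t+1$ in turn, delete from $D_{x_j}$ all values with no neighbor
in $D_{x_{j-1}}$. Since $D_{x_0}=\{r\}$, at most $c$ survives for odd $j$, and
only leaves survive for even $j$. As $x_{2t+1}$ is red and $c$ is white,
$D_{x_{2t+1}}$ becomes empty.

Now fix $i\in\{1,3,\ldots,2t-1\}$. Put $S_{x_j}=\{c\}$ for odd $j\le i$ and for
even $j>i$; all these $x_j$ are white. For every other $j$, let $S_{x_j}$ be the
set of leaves having the color of $x_j$. Each edge of $G$ other than $x_ix_{i+1}$
has $\{c\}$ at one end and a nonempty set of leaves at the other. So the only
critical pairs are $(x_i,c)$ and $(x_{i+1},c)$, and by Lemma \ref{lem:critical}
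every refutation deletes one of them.

The $t$ choices of $i$ give $t$ different deletions of $c$, and $\deg c=l$.
Therefore $\size(G,H)\ge(l+1)+tl>(t+1)\,l\ge\frac12\,kl$.
\end{proof}

\begin{remark}
The number of deletions is itself quadratic here. Take $i\in\{2,4,\ldots,2t-2\}$
and use the same selection, with a single white leaf $b$ in place of the set of
all white leaves. The only critical pairs are then $(x_i,b)$ and $(x_{i+1},b)$.
Hence every refutation makes at least $(t-1)(l-1)$ deletions.
\end{remark}

\subsection{A lollipop and a chain of cliques}

Let $m\ge1$ and $s\ge2$. The graph $G$ consists of a path $x_0x_1\ldots x_m$ and a
triangle $x_myz$, where $x_0$ is red, $x_1,\ldots,x_m$ are white, and $y,z$ are
blue. The graph $H$ consists of five disjoint cliques
\[
\{r\},\quad B,\quad \{d\},\quad \{c\},\quad A,
\qquad\text{where } |B|=2 \text{ and } |A|=s,
\]
together with all edges between consecutive cliques in this list. The vertex $r$
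is red, the vertices of $A$ and $B$ are white, and $c,d$ are blue; see
Fig.~\ref{fig:lollipop}. Thus $v(G)+v(H)=m+s+8$, and every vertex of $A$ has
degree~$s$.

The values in $B$ keep all domains along the path nonempty, so a contradiction
can arise only through the triangle. As in the \textsc{Co-Wheels} of \cite{BV},
the cycle is harmless until a value is excluded at the point where the cycle is
attached. Here this requires deleting all of $A$ along the entire path.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\node at (-0.9,0) {$G$};
\node[rv,label=below:{$x_0$}] (x0) at (0,0) {};
\foreach \j in {1,2,3,4} \node[wv,label=below:{$x_{\j}$}] (x\j) at (\j,0) {};
\node[bv,label=right:{$y$}] (y) at (5,.6) {};
\node[bv,label=right:{$z$}] (z) at (5,-.6) {};
\draw (x0)--(x1)--(x2)--(x3)--(x4)--(y)--(z)--(x4);
\node at (7,0) {$H$};
\node[rv,label=below:{$r$}] (r) at (7.9,0) {};
\node[wv] (b1) at (8.8,.55) {};
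\node[wv] (b2) at (8.8,-.55) {};
\node[bv,label=below:{$d$}] (d) at (9.7,0) {};
\node[bv,label=below:{$c$}] (c) at (10.7,0) {};
\node[wv] (a1) at (11.7,.85) {};
\node[wv] (a2) at (12.8,.5) {};
\node[wv] (a3) at (12.8,-.5) {};
\node[wv] (a4) at (11.7,-.85) {};
\draw (r)--(b1)--(d)--(b2)--(r) (b1)--(b2) (d)--(c);
\foreach \j in {1,2,3,4} \draw (c)--(a\j);
\draw (a1)--(a2)--(a3)--(a4)--(a1) (a1)--(a3) (a2)--(a4);
\node at (8.8,-1.2) {$B$};
\node at (12.4,-1.2) {$A$};
\end{tikzpicture}
\caption{The second example for $m=s=4$. Squares are red and filled circles are
blue.}
\label{fig:lollipop}
\end{figure}

\begin{lemma}\label{lem:lollipop}
This pair is arc-inconsistent, and $\size(G,H)>ms^2$.
\end{lemma}

\begin{proof}
No vertex of $A$ has a neighbor in $\{r\}\cup B$. We can therefore delete $A$ from
$D_{x_1},\ldots,D_{x_m}$ in turn, which leaves $D_{x_m}=B$. As $c$ has no
neighbor in $B$, it can now be deleted from $D_y$ and $D_z$. Then
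$D_y=D_z=\{d\}$, and one more deletion empties $D_y$.

Now fix $i\in\{1,\ldots,m\}$ and $a\in A$. Since $s\ge2$, there is a walk
$a_i,a_{i+1},\ldots,a_m$ inside $A$ with $a_i=a$. Consider the selection
\[
S_{x_0}=\{r\},\qquad
S_{x_j}=\begin{cases}
B & \text{if } 1\le j<i,\\
B\cup\{a_j\} & \text{if } i\le j\le m,
\end{cases}
\qquad
S_y=S_z=\{c,d\}.
\]
We go through the selected values.
\begin{itemize}
\item The value $r$ is adjacent to both vertices of $B\subseteq S_{x_1}$.
\item A value $b\in B$ is adjacent to $r$, to $d$, and to the other vertex of
$B$. Every selected set contains one of these three.
\item The values $c$ and $d$ are adjacent to each other, and each has a neighbor
in $S_{x_m}=B\cup\{a_m\}$.
\item The value $a_j$ is adjacent to $a_{j+1}$ if $j<m$, to $c$ if $j=m$, and to
$a_{j-1}$ if $j>i$.
\end{itemize}
So no pair other than $(x_i,a)$ is critical. By Lemma \ref{lem:critical}, every
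refutation deletes $(x_i,a)$. There are $ms$ such pairs, and each contributes $s$
to the size.
\end{proof}

\section{Time complexity of arc consistency}
\label{sec:time}

We use the cost model of \cite{BV} unchanged. To delete $(x,a)$, an algorithm has
to recognize that each of the $\deg a$ neighbors of $a$ is absent from some
domain $D_y$. To reject, it has to recognize that each of the $v(H)$ values is
absent from some domain. Each of these facts is charged at least one unit of
time. The deletions made before rejecting form a refutation, so the running time
on an arc-inconsistent input satisfies
\begin{equation}\label{eq:time}
\Time(G,H)\ge\size(G,H).
\end{equation}
This is the convention under which the theorem of Berkholz and Verbitsky is
stated; compare \cite[inequality~(2)]{BV}.

\begin{theorem}\label{thm:main}
The worst-case times $T_1$ and $T_2$ of any propagation-based algorithm satisfy
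the following bounds.
\begin{enumerate}
\item
$T_1(k,l)>\frac12\,kl$ for all $k\ge1$ and $l\ge2$. In particular,
$T_1(k,l)>\frac18\,(k-1)(l-4)$ for all $k$ and~$l$.
\item
$T_2(n)>\frac4{27}\,(n-10)^3$ for all $n\ge11$. In particular,
$T_2(n)>\frac1{16}\,n^3$ for all $n\ge40$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} For $k\ge1$ and $l\ge2$, apply \eqref{eq:time} and Lemma \ref{lem:star}.
If $k=0$ or $l\le1$, then $\frac18(k-1)(l-4)\le\frac12$, while every run takes at
least one step.

{\bf 2.} Apply \eqref{eq:time} and Lemma \ref{lem:lollipop} with
$m=\lfloor(n-8)/3\rfloor$ and $s=n-8-m$. Since $s\ge2m$ and $m\ge(n-10)/3$, we get
$T_2(n)>4m^3\ge\frac4{27}(n-10)^3$. For $n\ge40$ we have $n-10\ge\frac34\,n$, and
$\frac4{27}\cdot\bigl(\frac34\bigr)^3=\frac1{16}$.
\end{proof}

\begin{remark}
No argument based on \eqref{eq:time} can improve the constant $\frac4{27}$.
Indeed, as in \cite[Theorem~4.1, part~3]{BV}, a refutation deletes each pair at
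most once. Hence every arc-inconsistent pair with $v(G)+v(H)=n$ satisfies
\[
\size(G,H)\le v(H)+v(G)\,v(H)\,(v(H)-1)\le v(G)\,v(H)^2\le\tfrac4{27}\,n^3,
\]
where the last step is the inequality of arithmetic and geometric means. The
largest value of $\size(G,H)$ over such pairs is therefore
$\frac4{27}\,n^3-O(n^2)$.
\end{remark}

\section{Conclusion and further questions}

The sequential lower bounds for arc consistency do not depend on slow
propagation. Both of our examples are connected, use at most three colors, and
are refuted by a single sweep through $G$. For the same reason they do not
reprove the quadratic bound on proof depth in \cite{BV}, a separate result that
governs parallel algorithms. Can one family of instances have quadratic depth and
also size $(\frac4{27}-o(1))\,n^3$?

Like the original theorem, Theorem \ref{thm:main} concerns propagation-based
algorithms whose work is charged as in \eqref{eq:time}. It does not address the
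question, raised in \cite{BV}, whether some other method can test arc consistency
faster.

\end{document}
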